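\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Reducible Characteristic Cycles without Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vilonen and Williamson showed that if the intersection cohomology complex of a
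Schubert variety becomes reducible modulo some prime, then its characteristic
cycle is reducible. We show that the converse fails in type $A$. We construct
Schubert varieties for $GL(n)$, starting at $n=17$, whose integral intersection
cohomology has no torsion in any stalk or costalk, and whose characteristic
cycles have exactly two components. The multiplicity of the second component is
unbounded. Hence microlocal multiplicities cannot be bounded by decomposition
numbers, either for Schubert varieties or for $GL(p)\times GL(q)$-orbit
closures. We also prove a partial converse: at the vertex of a cone, the
microlocal multiplicity is congruent modulo $2$ to the decomposition number in
characteristic $2$. This multiplicity is zero if the cone has an equivariant
small resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_w$ be a Schubert variety in the flag variety of $GL(n)$ over $\C$, and
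write $\Lambda_w$ for its conormal variety. The intersection cohomology complex
of $X_w$ determines \emph{microlocal multiplicities} $m_{y,w}$ and, for each
prime $\ell$, \emph{decomposition numbers} $d^{\ell}_{y,w}$:
\[
\CC(\IC(X_w,\Q))=\sum_y m_{y,w}[\Lambda_y],\qquad
d^{\ell}_{y,w}=[\IC(X_w,\Z)\otimes^L\F_\ell:\IC(X_y,\F_\ell)].
\]
The characteristic cycle is irreducible if $m_{y,w}=0$ for $y\ne w$. Deciding
when this happens is a basic problem, both for Schubert varieties and for orbit
closures of a symmetric subgroup.

Irreducibility has been proved by means of small resolutions, for Grassmannians
by Bressler, Finkelberg and Lunts \cite{BFL}, and for a family of
$GL(p)\times GL(q)$-orbit closures by Graham, Jeon and Larson \cite{GJL}.
Reducibility first occurs for $GL(8)$ \cite{KSa}; see also \cite{Br,BST}. So
does torsion in intersection cohomology \cite{WB}. Finkelberg noticed that the
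first examples of the two phenomena coincide and asked how they are related.
Vilonen and Williamson \cite{VW} responded by proving that
$d^\ell_{y,w}\le m_{y,w}$. Torsion has since been used to find reducible
characteristic cycles \cite{W1}, and it is now known to be abundant
\cite{W2,BT}. Kazhdan--Lusztig bases in characteristic $\ell$ can be computed
algorithmically, so a converse to the theorem of Vilonen and Williamson would
give an algebraic test for irreducibility. Our main result is that there is no
such converse.

\begin{theorem}\label{t:main}
Let $s\ge5$ and $n=3s+2$. There are $y<w$ in $S_n$ with the following
properties.
\begin{enumerate}
\item All stalks and costalks of $\IC(X_w,\Z)$ have torsion-free cohomology,
and $\IC(X_w,\Z)\otimes^L\Bbbk\cong\IC(X_w,\Bbbk)$ for every field $\Bbbk$. For
every prime $\ell$, we have $d^\ell_{x,w}=0$ for all $x\neq w$, and the
$\ell$-canonical basis element indexed by $w$ is the Kazhdan--Lusztig basis
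element.
\item The characteristic cycle is
\[
\CC(\IC(X_w,\Q))=[\Lambda_w]+m_s[\Lambda_y],\qquad
m_s=\tfrac13(s-3)(4s^2-15s+2).
\]
\end{enumerate}
\end{theorem}

For $s=5$ we have $m_s=18$, and in one-line notation
\begin{equation}\label{e:w}
\begin{aligned}
w&=(17,15,13,6,4,2,16,14,11,12,9,10,5,8,3,7,1),\\
y&=(6,5,4,3,2,1,17,16,15,14,13,12,11,10,9,8,7).
\end{aligned}
\end{equation}
We do not claim that $17$ is minimal. Among arbitrary varieties such behavior
is easy to find (a cuspidal curve will do), but we know of no earlier example
among Schubert varieties of type $A$. Corollary \ref{c:K} gives the
consequences for symmetric subgroups.

Part of the converse does hold, at conical singularities.

\begin{theorem}\label{t:cone}
Let $\Sigma\subseteq\C^N$ be an irreducible closed cone of positive dimension,
and let $m$ be the multiplicity of $T_0^*\C^N$ in $\CC(\IC(\Sigma,\Q))$.
\begin{enumerate}
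\item Modulo $2$, the number $m$ equals the multiplicity of the skyscraper
sheaf at $0$ in $\IC(\Sigma,\Z)\otimes^L\F_2$.
\item If $\Sigma$ has a $\C^*$-equivariant projective small resolution, then
$m=0$.
\end{enumerate}
\end{theorem}

Thus an odd multiplicity at a conical point always forces a nonzero
decomposition number. This applies to all Schubert varieties in Hermitian
symmetric spaces, whose normal slices are cones \cite{BF}. The normal slice to
$X_y$ in Theorem \ref{t:main} is also a cone, so the word ``odd'' cannot be
dropped. Part (2) shows that at a conical point one can dispense with the
smooth and strongly reduced fibers required in \cite[Theorem 2.2]{GJL}.

The model for our construction is Braden's computation for the hexagon
permutation \cite[Appendix]{WB}. There a normal slice is resolved by a vector
bundle $N$, and a general section of $N^*$ has two zeros. This produces
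$2$-torsion, and hence a reducible characteristic cycle. We arrange instead
for the zero locus to be a curve. Its Euler characteristic determines the
microlocal multiplicity, while a divisor class of degree one on it rules out
torsion. Most of the work goes into showing that no other stratum of the
Schubert variety contributes torsion or a component of the characteristic
cycle.

Section \ref{s:general} contains two general facts about resolutions, and
Section \ref{s:flags} the dimension estimates needed to apply them. Section
\ref{s:family} constructs the Schubert varieties. Section \ref{s:proof} proves
Theorem \ref{t:main} and draws consequences for Chern--Mather classes and
$K$-orbit closures. Section \ref{s:cones}, which is independent of the others,
proves Theorem \ref{t:cone}. Section \ref{s:example} identifies the
permutations \eqref{e:w}.

\section{Resolutions and characteristic cycles}\label{s:general}

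All functors on sheaves are derived. The characteristic cycle is additive in
exact triangles, and is normalized so that $\CC(\Q_Y[\dim Y])=[T^*_YX]$ for a
smooth closed subvariety $Y$ of $X$. For a proper map $\mu:Z\to X$ of smooth
varieties, \cite[Proposition 5.4.4]{KS} gives
\begin{equation}\label{e:SS}
SS(\mu_*\Q_Z)\subseteq\{(\mu(z),\xi)\in T^*X\mid \xi\circ d\mu_z=0\}.
\end{equation}

We will need to bound both the fibers of $\mu$ and the kernels of $d\mu$. The
next definition lets us do so in one calculation. Throughout, $R$ denotes
either $\C\times\C$ or $\C[\epsilon]/(\epsilon^2)$, and statements involving
$R$ are made for both choices.

\begin{definition}
A \emph{doublet} of a variety $Z$ is an $R$-point of $Z$, that is, an ordered
pair of points or a point with a tangent vector. It is \emph{constant} if it
comes from a $\C$-point. A doublet \emph{of $\mu$ over $O\subseteq X$} is a
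doublet of $Z$ whose image in $X$ is constant and lies in $O$.
\end{definition}

\begin{lemma}\label{l:doublet}
Let $\mu:Z\to X$ be a proper map of smooth irreducible varieties, equivariant
for a connected algebraic group. Let $O\subseteq\mu(Z)$ be an orbit, and
suppose that the nonconstant doublets of $\mu$ over $O$ form a set of dimension
less than $\dim Z$. If $O$ is dense in $\mu(Z)$, then $\mu$ is an isomorphism
over $O$. Otherwise,
\[
2\dim\mu^{-1}(x)<\dim Z-\dim O\quad(x\in O),\qquad\text{and}\qquad
T_O^*X\not\subseteq SS(\mu_*\Q_Z).
\]
\end{lemma}

\begin{proof}
Take $R=\C\times\C$. If the fibers over $O$ have more than one point, the
nonconstant doublets over $O$ have dimension $\dim O+2\dim\mu^{-1}(x)$. This
gives the assertions about fibers.

Now take $R=\C[\epsilon]/(\epsilon^2)$ and suppose $O$ is not dense. Let
$Z_\rho$ be the subset of $\mu^{-1}(O)$ where $\ker d\mu$ has dimension $\rho$.
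Then $\dim Z_\rho+\rho<\dim Z$, by hypothesis if $\rho>0$, and because
$\mu^{-1}(O)$ is not dense if $\rho=0$. The part of the right side of
\eqref{e:SS} coming from $Z_\rho$ has dimension at most
$\dim Z_\rho+\dim X-\dim Z+\rho$. This is less than $\dim X=\dim T^*_OX$.
\end{proof}

The following is an instance of the method of intersection forms
\cite[Section 3]{JMW}. We write $e(N)$ for the Euler class of a vector bundle.

\begin{lemma}\label{l:split}
Let $\mu:Z\to X$ be a map of smooth irreducible projective varieties. Let
$Z_0\subset Z$ be a smooth irreducible closed subvariety of codimension $r$,
with normal bundle $N$. Suppose that $Y=\mu(Z_0)$ is smooth, and that a general
fiber $\Phi$ of $\pi:Z_0\to Y$ has dimension $r+1$. If
$\int_\Phi\eta\, e(N)=1$ for some $\eta\in H^2(Z_0,\Z)$, then
\[
\Z_Y[\dim Y+1]\oplus\Z_Y[\dim Y-1]
\]
is a direct summand of $\mu_*\Z_Z[\dim Z]$.
\end{lemma}

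\begin{proof}
A class $\alpha\in H^{2i}(Z_0,\Z)$ gives morphisms
\[
a_\alpha:\Z_Y[-2r-2i]\to\mu_*\Z_Z,\qquad
b_\alpha:\mu_*\Z_Z\to\Z_Y[2i-2r-2].
\]
Each is pullback to $Z_0$, followed by multiplication by $\alpha$, followed by
a Gysin map. By the self-intersection formula, $b_\beta a_\alpha$ is
multiplication by $\pi_*(\alpha\beta\,e(N))\in H^*(Y,\Z)$. Hence
$b_\eta a_1$ and $b_1a_\eta$ are identity maps, and $b_1a_1=0$ for degree
reasons. The composite of $(a_1,a_\eta)$ and $(b_\eta,b_1)$ is therefore a
unitriangular endomorphism of $\Z_Y[-2r]\oplus\Z_Y[-2r-2]$, so it is
invertible. Finally, shift by $\dim Z=\dim Y+2r+1$.
\end{proof}

\section{Generalities on doublets of flags}\label{s:flags}

Let $W$ be a vector space. A doublet of $\Gr(k,W)$ is a free $R$-submodule
$\bL\subseteq W\otimes R$ of rank $k$ with free quotient. Its \emph{core} is
$\bL\cap W$, and its \emph{span} is the smallest subspace $U$ with
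$\bL\subseteq U\otimes R$. We abbreviate the last inclusion to
$\bL\subseteq U$. For a pair $(L,L')$, the core is $L\cap L'$ and the span is
$L+L'$. For a tangent vector $v:L\to W/L$, they are the kernel of $v$ and the
preimage in $W$ of its image. In both cases they have dimensions $k-d$ and
$k+d$ for an integer $d$, which we call the \emph{width} of $\bL$. The doublets
of width $d$ form a variety of dimension
\begin{equation}\label{e:width}
\dim\Gr(k,W)+d(\dim W-d).
\end{equation}

\subsection{One flag}
Fix integers $0<u_1<\dots<u_k=\dim W$, and put $\alpha_j=u_j-u_{j-1}$ for
$j\geq2$. We consider pairs of flags
\begin{equation}\label{e:flags}
L_1\subset\dots\subset L_k,\qquad U_1\subset\dots\subset U_k=W,\qquad
\dim L_j=j,\quad\dim U_j=u_j,\quad L_j\subseteq U_j.
\end{equation}
Fixing $U_\bullet$ gives a tower of projective bundles $\cK(U_\bullet)$. This
is the Kempf--Laksov resolution of the Schubert variety in $\Gr(k,W)$ with
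partition $(u_k-k,\dots,u_1-1)$. Fixing instead $L_k$ gives a tower of
Grassmann bundles, whose dimension we call $t$. For a doublet $\bL$ of
$\Gr(k,W)$, let $\cT(\bL)$ be the variety of pairs \eqref{e:flags} in which
$U_\bullet$ is constant and $\bL_\bullet$ is a doublet of flags with
$\bL_k=\bL$.

\begin{lemma}\label{l:one}
Suppose that $\alpha_j\ge2$ for $2\le j\le k$. If $\bL$ has width $d$, then
\[
\dim\cT(\bL)-t\le-dk+\binom{d+1}2-(\alpha_k-2)\max(d-1,0).
\]
If $d=0$, the nonconstant elements of $\cT(\bL)$ have dimension less than $t$.
\end{lemma}

\begin{proof}
Fix the widths $d_j$ of the $\bL_j$, with $d_0=0$ and $d_k=d$. We choose
$\bL_j$ and $U_j$ for $j=k-1,k-2,\dots$ in turn, and compare the number of
parameters with the number when all the $\bL_j$ are constant.

The core $I$ of $\bL_{j+1}$ has dimension $\kappa=j+1-d_{j+1}$. The submodule
$\bL_j$ is the kernel of a surjection $\bL_{j+1}\to R$, and its core is the
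kernel of the restriction $I\to R$. So the core loses $0$, $1$ or $2$
dimensions. The $\bL_j$ containing a given $i$-dimensional subspace of $I$
depend on $2(j-i)$ parameters. In the three cases, therefore, $\bL_j$ depends
on at most
\[
2(j-\kappa),\qquad(\kappa-1)+2(j-\kappa+1),\qquad 2j
\]
parameters, compared with $j$ in the constant case. Next, $U_j$ has codimension
$\alpha_{j+1}$ in $U_{j+1}$ and must contain the span of $\bL_j$. This costs
$\alpha_{j+1}d_j$ parameters. Counting only $2d_j$ of them for now, the net
gain at step $j$ is at most
\[
-j\ \text{ if }d_j=d_{j+1}-1,\qquad -d_j\ \text{ if }d_j=d_{j+1},\qquad
j-2d_j\ \text{ if }d_j=d_{j+1}+1.
\]
(At step $j=0$ there is nothing to choose, and these bounds are $0$.) Put
$\phi_j=-jd_j+\binom{d_j+1}2$. The gain is at most $\phi_{j+1}-\phi_j$ in the
first two cases, and at most $\phi_{j+1}-\phi_j-1$ in the third. Summing over
$j$ gives $\phi_k$. We may subtract a further $(\alpha_k-2)d_{k-1}$, and
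$d_{k-1}\ge\max(d-1,0)$. If $d=0$ and some $d_j$ is nonzero, the third case
occurs at least once.
\end{proof}

\subsection{Two flags}\label{ss:two}
Now let $k=s$ and $u_j=2j+1$, so that $\dim W=2s+1$. Let $\Psi$ be the smooth
variety of two configurations $(L_\bullet,U_\bullet)$ and
$(L'_\bullet,U'_\bullet)$ as in \eqref{e:flags}, with $L_s=L'_s$. Let $\pi$ be
its projection to the pair $(U_\bullet,U'_\bullet)$. Call this pair
\emph{transverse} if each $U_i+U'_j$ is either direct or equal to $W$.

\begin{lemma}\label{l:two}
The doublets of $\pi$ over the nontransverse pairs form a set of dimension at
most $\dim\Psi+2s-2$.
\end{lemma}

\begin{proof}
By \eqref{e:width} and Lemma \ref{l:one}, the doublets of $\pi$ for which
$\bL=\bL_s$ has width $d$ have dimension at most
\begin{equation}\label{e:2d}
\dim\Psi+d(2s+1-d)-2ds+d(d+1)=\dim\Psi+2d.
\end{equation}
So we need only treat the set $\Gamma$ of doublets with $d=s$, and show that
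nontransversality has codimension at least $2$ in $\Gamma$.

A point of $\Gamma$ is obtained as follows. Choose $\bL$, then arbitrary
doublets of flags $\bL_\bullet$ and $\bL'_\bullet$ in $\bL$. Then choose
$U_{s-1},\dots,U_1$ in turn, and likewise the $U_j'$. The span of $\bL_j$ has
dimension $2j$, so each $U_j$ ranges over a $\mathbb P^2$. We fix $\bL$ and
compute codimensions in the resulting tower. Since
$\dim U_j+\dim U'_{j'}-\dim W=2(j+j'-s)+1$, a nontransverse pair falls under
one of two cases.

\emph{Case 1: a hyperplane $H$ contains $U_j+U'_{j'}$, where $j+j'=s$.}
An equation of $H$ defines an $R$-linear map $\bL\to R$. Let $e\in\{0,1,2\}$ be
the dimension of its image. The map $W^*\to\Hom_R(\bL,R)$ has a
one-dimensional kernel, hence is surjective. So the hyperplanes with a given
$e$ form a family of dimension $es$.

Fix $H$, and let $i\ge j$ be the largest index with $U_i\subseteq H$. The
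condition $\bL_i\subseteq H$ has codimension $ei$. Since
$U_{i+1}\not\subseteq H$, the choice of $U_i$ is then confined to a line in
$\mathbb P^2$. Thus $U_j\subseteq H$ has codimension at least $ej+1$. The two
flags together give codimension at least $es+2$, and letting $H$ vary leaves
at least $2$.

\emph{Case 2: a line $l$ lies in $U_j\cap U'_{j'}$, where $j+j'=s-1$.}
Suppose first that $l$ is not in the span of $\bL$. Then $l\subseteq U_j$
determines $U_j,\dots,U_{s-1}$ from $\bL_\bullet$, so it has codimension
$2(s-j)$. The two flags give codimension $2s+2$, and $l$ depends on $2s$
parameters.

Suppose next that $l$ is in the span. Let $\tau:R\to\C$ be the sum of the two
coordinates, or the coefficient of $\epsilon$. Then $1\otimes\tau$ maps $\bL$
and each $\bL_i$ isomorphically onto their spans. So $l$ corresponds to a
vector $v\in\bL$, up to scalars. Put $e=\dim Rv\in\{1,2\}$. The lines with a
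given $e$ form a family of dimension $es-1$. Fix $l$, and let $i\ge j$ be the
smallest index with $v\in\bL_i$. This condition has codimension $e(s-i)$, and
$l\subseteq U_j$ then determines $U_j,\dots,U_{i-1}$. Thus $l\subseteq U_j$ has
codimension at least $e(s-i)+2(i-j)\ge e(s-j)$. The two flags give at least
$e(s+1)$, and letting $l$ vary leaves at least $e+1\ge2$.
\end{proof}

\section{Resolutions of a family of Schubert varieties}\label{s:family}

\subsection{The construction}
Fix $s\ge5$. Put $a=s+1$ and $n=a+2s+1=3s+2$. Let $E_\bullet$ be the standard
flag in $\C^n$, and set $A=E_a$ and $W=\C^n/A$. Let $X$ be the variety of
partial flags
\[
F_a\subset F_{a+3}\subset F_{a+5}\subset\dots\subset F_{a+2s+1}=\C^n.
\]
The subspaces $E_{a-2}^\perp\subset E_{a-4}^\perp\subset A^*$ have dimensions
$2,4,s+1$. Let $\Phi_A$ be the corresponding tower $\cK$. It parametrizes
flags $L_1\subset L_2\subset L_3$ in $A^*$ and has dimension $s+1$. Write
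$S=L_3^\perp\subset A$.

Define $Z$ to be the variety of tuples
$(L_\bullet,T_\bullet,T'_\bullet,F_\bullet)$ with $L_\bullet\in\Phi_A$,
$F_\bullet\in X$, $\dim T_j=\dim T'_j=a+j$, and
\begin{equation}\label{e:Z}
\begin{aligned}
A&\subset T_1\subset\dots\subset T_s=T,&\qquad T_j&\subseteq E_{a+2j+1},\\
S\subset F_a&\subset T'_1\subset\dots\subset T'_s=T,&
T'_j&\subseteq F_{a+2j+1}.
\end{aligned}
\end{equation}
Let $\mu:Z\to X$ be the projection. This is a construction of the kind used
by Zelevinsky \cite{Ze}. Choosing $L_\bullet$, $T_\bullet$, $F_a$,
$T'_\bullet$, and then the remaining $F_i$ in decreasing order, exhibits $Z$ as
a tower of Grassmann bundles. So $Z$ is smooth, irreducible and projective.

The map $\mu$ is equivariant for the parabolic subgroup $P$ stabilizing
$E_{a-4}$, $E_{a-2}$, $E_a$ and the $E_{a+2j+1}$ with $1\le j\le s$. Hence
$\Sigma=\mu(Z)$ is a Schubert variety. It properly contains the smooth
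Schubert variety
\[
Y=\{F_\bullet\in X\mid F_a=A\}.
\]
We let $X_w$ and $X_y$ be the preimages of $\Sigma$ and $Y$ in the full flag
variety.

\subsection{The fibers over $Y$}\label{ss:Y}
Put $U_j=E_{a+2j+1}/A\subseteq W$. A point of $Y$ is a second flag
$U'_j=F_{a+2j+1}/A$. The open $P$-orbit $Y^\circ\subset Y$ consists of the
flags transverse to $U_\bullet$.

The variety $Z_0=\mu^{-1}(Y)$ is obtained by taking $F_a=A$ in the tower
above. It is smooth and irreducible, of codimension $r=3s$, with normal bundle
\[
N=\Hom(A/S,T/A)=L_3\otimes M,\qquad\text{where } M=T/A.
\]
Its fiber over a point of $Y^\circ$ is
\[
\Phi=\Phi_A\times\Phi_W,\qquad
\Phi_W=\cK(U_\bullet)\times_{\Gr(s,W)}\cK(U'_\bullet).
\]
By Kleiman's theorem this fiber product is transverse, so $\Phi_W$ is smooth
of dimension $s(s+3)-s(s+1)=2s$. It is connected, because $Z_0$ is irreducible
and the stabilizer in $P$ of a point of $Y^\circ$ is connected. Thus
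$\dim\Phi=r+1$.

Choose a splitting $\C^n=A\oplus W$. To $U'_\bullet\in Y$ and $x\in\Hom(A,W)$
attach the flag with $F_a=\operatorname{graph}(x)$ and
$F_{a+2j+1}=F_a\oplus U'_j$. This identifies $Y\times\Hom(A,W)$ with an open
subset of $X$. The conditions $S\subset F_a\subset T$ say that $x\in N$.
Therefore, over the normal slice at a point of $Y^\circ$, the map $\mu$ is the
natural map
\begin{equation}\label{e:slice}
\nu:N|_\Phi\longrightarrow\Hom(A,W).
\end{equation}

\subsection{The remaining fibers}

\begin{proposition}\label{p:small}
The nonconstant doublets of $\mu$ over $X\smallsetminus Y^\circ$ form a set of
dimension less than $\dim Z$.
\end{proposition}

\begin{proof}
Letting $E_\bullet$ vary adds the same number to the dimension of $Z$ and to
that of each set of doublets below. We may therefore apply the lemmas of
Section \ref{s:flags}, in which all flags vary.

A doublet over $Y\smallsetminus Y^\circ$ consists of an arbitrary doublet of
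$\Phi_A$ and a doublet as in Lemma \ref{l:two}. These have dimension at most
\[
\dim Z_0+(s+1)+(2s-2)=\dim Z-1.
\]

Now consider doublets over $X\smallsetminus Y$. Let $d$ be the width of $L_3$,
which is also that of $S$, and let $d'$ be the width of $T$. The constant
subspace $F_a$ lies between the span of $S$ and the core of $T$, as does $A$.
So $F_a$ ranges over a Grassmannian of dimension $(3-d)(s-d')$, instead of
$3s$. Since $F_a\ne A$, we have $d\le2$ and $d'\le s-1$.

Apply \eqref{e:width} and Lemma \ref{l:one} to $L_\bullet$, with $k=3$,
$\alpha_2=2$ and $\alpha_3=s-3\ge2$. The gain in dimension is at most
\[
g(d)=d(s+1-d)-3d+\binom{d+1}2-(s-5)\max(d-1,0),
\]
so $g(0)=0$, $g(1)=s-2$ and $g(2)=s$. Apply \eqref{e:width} to $T/A$, and Lemma
\ref{l:one} to $T_\bullet/A$ and $T'_\bullet/F_a$. As in \eqref{e:2d}, the gain
is at most $2d'$. Hence the dimension of our set of doublets, minus $\dim Z$,
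is at most
\[
g(d)+2d'+(3-d)(s-d')-3s=
\begin{cases}-d'&\text{if }d=0,\\ -2&\text{if }d=1,\\ d'-s&\text{if }d=2.
\end{cases}
\]
This is negative unless $d=d'=0$. In that case the last assertion of Lemma
\ref{l:one} applies.
\end{proof}

By Lemma \ref{l:doublet}, $\mu$ is a resolution of $\Sigma$, and it satisfies
the inequality defining a small resolution over every nondense $P$-orbit except
$Y^\circ$. That orbit has codimension $2r+1$ in $\Sigma$.

\begin{lemma}\label{l:even}
The integral cohomology of each fiber of $\mu$ is free and vanishes in odd
degrees.
\end{lemma}

\begin{proof}
The diagonal torus has finitely many fixed points on $Z$. Choose a general
cocharacter whose attracting sets in $X$ are the Schubert cells. Its attracting
sets in $Z$ form an affine paving \cite{BB}. If $O$ is the Schubert cell
through a fixed point $x$, then $\mu^{-1}(O)$ is a union of cells of this
paving, so $H^*_c(\mu^{-1}(O),\Z)$ is free and even. A unipotent subgroup of
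$P$ acts simply transitively on $O$, so
$\mu^{-1}(O)\cong O\times\mu^{-1}(x)$. The result follows from the K\"unneth
formula.
\end{proof}

\section{Torsion and characteristic cycles}\label{s:proof}

\subsection{Intersection numbers}
Put $\lambda_j=c_1(L_j^*)$ for $j=1,2,3$, and $\lambda'=c_1(M^*)$.

\begin{lemma}\label{l:push}
The pushforward of $e(N^*)$ under $\Phi\to\Phi_A$ is $\lambda_3^s$.
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_{2s+1}$ of $W$ such that $U_j$ is spanned by the
first $2j+1$ vectors and $U'_j$ by the last $2j+1$. Put
\[
B_j=U_j\cap U'_{s+1-j}=\langle b_{2j-1},b_{2j},b_{2j+1}\rangle .
\]
The dense open subset of $\Phi_W$ on which the two flags in $M$ are opposite
parametrizes independent lines $q_j\subset B_j$, with $M=\bigoplus q_j$.

Let $Q=\C^3$. Define $D\subset\Hom(W,Q)$ by the $s$ equations
$\det(\varphi|_{B_j})=0$, and write $v_i=\varphi(b_i)$. Once the vectors of odd
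index are fixed, the $j$th equation is a linear condition on $v_{2j}$. It is
nontrivial unless $v_{2j-1}\wedge v_{2j+1}=0$. The locus where $i$ of these
wedge products vanish has codimension at least $3i/2$: a zero vector costs $3$
and accounts for at most two of them, and each remaining one costs $2$. It
follows that $D$ is a reduced and irreducible complete intersection. Its
$GL(Q)$-equivariant class is $c_1(Q)^s$.

Let $\widetilde D\subset\Phi_W\times\Hom(W,Q)$ be the subbundle defined by
$\varphi(M)=0$. Its equivariant class is $e(M^*\otimes Q)$, and it maps into
$D$. A general $\varphi\in D$ kills exactly one line $q_j$ in each $B_j$. This
line has nonzero $b_{2j}$-coordinate, so the $q_j$ are independent. Hence
$\widetilde D\to D$ is birational, and
$\int_{\Phi_W}e(M^*\otimes Q)=c_1(Q)^s$. Now substitute the bundle $L_3^*$
for~$Q$.
\end{proof}

\begin{proposition}\label{p:curve}
A general $\xi\in\Hom(A,W)^*$ defines a section of $N^*|_\Phi$ whose zero locus
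is a smooth curve $C$, and
\[
\int_C(\lambda_2-2\lambda_1)=1,\qquad 2-\chi(C)=m_s.
\]
\end{proposition}

\begin{proof}
These sections generate $N^*$, so $C$ is a smooth curve of class $e(N^*)$. By
Lemma \ref{l:push}, $\int_C\lambda_j=\int_{\Phi_A}\lambda_j\lambda_3^s$.

The classes $1$, $\lambda_1$ and $\lambda_2-\lambda_1$ on $\Phi_A$ are those of
the towers $\cK$ with $(u_1,u_2)=(2,4)$, $(1,4)$ and $(2,3)$. These resolve the
Schubert varieties in $\Gr(3,A^*)$ with partitions $(s-2,2,1)$, $(s-2,2)$ and
$(s-2,1,1)$. The Pl\"ucker degree of such a variety is the number of standard
tableaux of its shape \cite[Example 14.7.11]{Fu}. By the hook length formula,
\[
\int_C\lambda_3=\frac{(s^2-1)(s-3)}3,\qquad
\int_C\lambda_1=\frac{s(s-3)}2,\qquad
\int_C(\lambda_2-\lambda_1)=\frac{(s-1)(s-2)}2.
\]
The last two numbers differ by $1$, and their sum is
$\int_C\lambda_2=s^2-3s+1$.

In the notation of \eqref{e:flags}, the tangent bundle of any tower $\cK$ is
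filtered by the bundles $\Hom(L_j/L_{j-1},U_j/L_j)$. Hence
\[
c_1(\cK)=\sum_{j<k}(2-\alpha_{j+1})\,c_1(L_j^*)+(u_k-k+1)\,c_1(L_k^*).
\]
This gives $c_1(\Phi_A)=(5-s)\lambda_2+(s-1)\lambda_3$. For the transverse
fiber product $\Phi_W$ it gives
$c_1(\Phi_W)=2(s+2)\lambda'-(2s+1)\lambda'=3\lambda'$. Also
$c_1(N^*)=s\lambda_3+3\lambda'$. By adjunction, the canonical class of $C$ is
$\lambda_3+(s-5)\lambda_2$. Therefore
\[
2-\chi(C)=2+\tfrac13(s^2-1)(s-3)+(s-5)(s^2-3s+1)=m_s.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Pullback to the full flag variety, suitably shifted, preserves intersection
cohomology complexes and microlocal multiplicities. So we may work with
$\Sigma$ and $Y$. By Proposition \ref{p:curve}, Lemma \ref{l:split} applies
with $\eta=(-1)^r(\lambda_2-2\lambda_1)$. Thus
\begin{equation}\label{e:decomp}
\mu_*\Z_Z[\dim Z]\cong\cG\oplus\Z_Y[\dim Y+1]\oplus\Z_Y[\dim Y-1]
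\end{equation}
for a complex $\cG$ constructible with respect to the $P$-orbits. On the dense
orbit of $\Sigma$, it is the constant sheaf $\Z[\dim Z]$.

(1) By Lemma \ref{l:even}, the stalks of $\cG$ have free cohomology, in degrees
congruent to $\dim Z$ modulo $2$. The left side of \eqref{e:decomp} is Verdier
self-dual, and so is the sum of the last two terms. Hence, for the inclusion
$i_x$ of any point, $H^{j}(i_x^!\cG)$ is free of the same rank as
$H^{-j}(i_x^*\cG)$.

Let $O$ be a nondense $P$-orbit in $\Sigma$, and let $x\in O$. We claim that
\begin{equation}\label{e:support}
H^j(i_x^*\cG)=0\quad\text{for } j\ge-\dim O.
\end{equation}
For $O\neq Y^\circ$, this follows from Proposition \ref{p:small} and Lemma
\ref{l:doublet}. For $O=Y^\circ$, the stalk of the left side of
\eqref{e:decomp} in these degrees is
$H^{\ge2r+1}(\Phi,\Z)=H^{2r+2}(\Phi,\Z)=\Z$. This is exhausted by the summand
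$\Z_Y[\dim Y-1]$, which proves the claim.

It follows that $H^j(i_x^!\cG)=0$ for $j\le\dim O$. Together with
\eqref{e:support}, this characterizes $\IC(\Sigma,\Z)$. By freeness, the same
vanishing holds for $\cG\otimes^L\Bbbk$, so
$\cG\otimes^L\Bbbk=\IC(\Sigma,\Bbbk)$ for every field $\Bbbk$. This complex is
indecomposable and satisfies parity vanishing, so it is the parity sheaf of
$\Sigma$ \cite{JMW}. Its stalk dimensions define the $\ell$-canonical basis
element, and they do not depend on $\Bbbk$.

(2) Every component of $\CC(\mu_*\Q_Z[\dim Z])$ is the conormal variety of a
$P$-orbit. By Proposition \ref{p:small} and Lemma \ref{l:doublet},
\begin{equation}\label{e:CCmu}
\CC(\mu_*\Q_Z[\dim Z])=[\Lambda_\Sigma]+c\,[T^*_YX]
\end{equation}
for some integer $c$, where $\Lambda_\Sigma$ is the conormal variety of
$\Sigma$. We compute $c$ on the normal slice \eqref{e:slice}. For a conic
complex $\mathcal F$ on a vector space, the multiplicity of the cotangent fiber
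at $0$ is the Euler characteristic of the vanishing cycles of a general linear
form $\xi$, namely $\chi(\mathcal F_0)-\chi(\xi^{-1}(1),\mathcal F)$. Take
$\mathcal F=\nu_*\Q[2r+1]$. The preimage of $0$ under $\nu$ is $\Phi$, and the
preimage of $\xi^{-1}(1)$ is a bundle of affine spaces over
$\Phi\smallsetminus C$. So
\[
c=-\bigl(\chi(\Phi)-\chi(\Phi\smallsetminus C)\bigr)=-\chi(C)=m_s-2.
\]
Each of the last two summands in \eqref{e:decomp} has characteristic cycle
$-[T^*_YX]$. Therefore
$\CC(\cG\otimes\Q)=[\Lambda_\Sigma]+m_s[T_Y^*X]$. \qed

\subsection{Chern--Mather classes and $K$-orbit closures}
For the small resolutions of \cite{GJL}, the Chern--Mather class is the
pushforward of the Chern class of the resolution. Here there is a single
correction term. Let $H$ be the diagonal torus.

\begin{corollary}
The equivariant Chern--Mather class of $\Sigma$ is
\[
c_M^H(\Sigma)=\mu_*\bigl(c^H(TZ)\cap[Z]_H\bigr)+(m_s-2)\,c^H(TY)\cap[Y]_H.
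\]
\end{corollary}

\begin{proof}
The cycle $[\Lambda_\Sigma]$ corresponds to the constructible function
$(-1)^{\dim\Sigma}\mathrm{Eu}_\Sigma$, where $\mathrm{Eu}$ is the local Euler
obstruction. Since $Y$ has odd codimension in $\Sigma$, \eqref{e:CCmu} says
that $\mathrm{Eu}_\Sigma=\mu_*1_Z+(m_s-2)1_Y$. Apply the equivariant MacPherson
transformation \cite{Oh}.
\end{proof}

\begin{corollary}\label{c:K}
Let $s\ge5$ and $n=3s+2$.
\begin{enumerate}
\item For $G=GL(n)\times GL(n)$ and $K$ the diagonal subgroup, there is a
$K$-orbit closure on the flag variety whose intersection cohomology has
torsion-free stalks and costalks, and whose characteristic cycle has a
component of multiplicity $m_s$.
\item For $G=GL(2n)$ and $K=GL(n)\times GL(n)$, there are $K$-orbits
$Q'\subset\overline Q$ such that $\overline Q$ has microlocal multiplicity
$m_s$ along $Q'$, while on a $K$-stable neighborhood of $Q'$ the complex
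$\IC(\overline Q,\Z)$ has torsion-free stalks and costalks and is simple modulo
every prime.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\mathcal B=GL(n)/B$. For (1), take
$GL(n)\times^BX_w\subset\mathcal B\times\mathcal B$. For (2), consider the open
set of flags in $\C^n\oplus\C^n$ whose $n$-dimensional member is the graph of
an isomorphism. It is isomorphic to
$K\times^{GL(n)}(\mathcal B\times\mathcal B)$, so the orbits in (1) induce the
required $K$-orbits.
\end{proof}

In (2) we make no assertion about torsion outside this open set.

\section{Cones}\label{s:cones}

\begin{proof}[Proof of Theorem \ref{t:cone}(1)]
Let $\mathcal P=\IC(\Sigma,\Z)\otimes^L\F_2$. This is a perverse sheaf with the
same characteristic cycle as $\IC(\Sigma,\Q)$ \cite{VW}. It and its composition
factors are constructible for a $\C^*$-stable stratification.

The natural map from $\IC(\Sigma,\Z)$ to its Verdier dual is an isomorphism
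over $\Q$. Its cone is therefore an iterated extension of shifts of
$\F_\ell$-sheaves, for various $\ell$. The derived reduction modulo $2$ of such
a sheaf has class zero in the Grothendieck group. So $\mathcal P$ and its dual
have the same composition factors (cf.~\cite{Ju}). Dual perverse sheaves have
the same characteristic cycle, so the factors that are not self-dual contribute
an even number to $m$. Each copy of the skyscraper sheaf contributes $1$. It
remains to show that any other self-dual factor $\mathcal A$ contributes an
even number.

The shifted Fourier--Sato transform is an equivalence between the categories of
$\C^*$-conic perverse sheaves on $\C^N$ and on its dual
\cite[Section 3.7 and Proposition 10.3.18]{KS}. It commutes with duality up to
the antipodal map, which preserves the isomorphism class of such a sheaf. The
contribution of $\mathcal A$ to $m$ is the generic rank of its transform. If
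this rank is nonzero, the transform is the intersection cohomology complex of
an irreducible self-dual local system on a dense open set. The local system is
nontrivial, because $\mathcal A$ is not the skyscraper sheaf.

We finish with Fong's lemma \cite{Fo}: a nontrivial irreducible self-dual
representation over $\F_2$ has even dimension. Indeed, let $\beta$ be a nonzero
invariant bilinear form. If $\beta$ is not symmetric, then $\beta+\beta^{t}$ is
nonzero and alternating. If $\beta$ is symmetric, then $v\mapsto\beta(v,v)$ is
an invariant linear form, hence zero, so $\beta$ is alternating. In either case
irreducibility makes the alternating form nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cone}(2)]
Let $\mu:Z\to\Sigma$ be the resolution, $\xi$ a general linear form, and
$h=\xi\circ\mu$. By \eqref{e:SS}, it suffices to show that $h$ has no critical
points. Since $h$ has weight $1$, its critical set lies in $h^{-1}(0)$. By
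Bertini's theorem it then lies in $\mu^{-1}(0)$, so it is projective and
$\C^*$-stable. Suppose it is nonempty. Embed it equivariantly in a projective
space, and choose a fixed critical point $z$ of the largest weight that occurs.
Then no other critical point $z'$ satisfies $\lim_{t\to0}tz'=z$.

Choose homogeneous local analytic coordinates at $z$, say $u_1,\dots,u_i$ of
positive weight and $v_1,\dots,v_j$ of nonpositive weight. Each
$\partial h/\partial u_l$ has nonpositive weight, so it is constant on
$\{v=0\}$, and hence zero there. On $\{v=0\}$, the $j$ equations
$\partial h/\partial v_l=0$ therefore define the single point $z$. This forces
$i\le j$. On the other hand, the components of $\mu$ have weight $1$, so they
vanish on $\{u=0\}$. Hence $\dim\mu^{-1}(0)\ge j\ge\frac12\dim Z$,
contradicting smallness.
\end{proof}

We do not know whether every type $A$ Schubert variety with a small resolution
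has an irreducible characteristic cycle.

\section{Example: $s=5$}\label{s:example}

Here $n=17$, $a=6$, $\dim Y=48$ and $\dim\Sigma=48+31=79$. On the curve $C$,
the classes $\lambda_1,\lambda_2,\lambda_3$ have degrees $5,11,16$, and the
canonical class is $\lambda_3$. So $m_5=18$.

To find $w$, take a general point of $Z$ in the chart of Section \ref{ss:Y}.
The map $x$ has rank at most $1,2,3$ on $E_2,E_4,E_6$, and its image lies in
$M$. For $i+j<5$, the image of $M$ in $W/(U_i+U'_j)$ has dimension at most
$5-i-j$, where $U_0=U'_0=0$. These facts and the inequality
$\dim(E_k\cap F_l)\ge k+l-17$ give the following lower bounds for
$\dim(E_k\cap F_l)$.
\[
\begin{array}{c|ccccccc}
 &E_2&E_4&E_6&E_9&E_{11}&E_{13}&E_{15}\\ \hline
F_6&1&2&3&3&3&4&5\\
F_9&1&2&3&3&4&5&7\\
F_{11}&1&2&3&4&5&7&9\\
F_{13}&1&2&4&5&7&9&11\\
F_{15}&1&3&5&7&9&11&13
\end{array}
\]
The Schubert variety defined by these inequalities in the full flag variety is
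indexed by the first permutation in \eqref{e:w}, which has length $101$. It
contains the preimage of $\Sigma$, which has dimension $79+22=101$, so the two
are equal. The condition $F_6=E_6$ gives the second permutation in \eqref{e:w}.

\end{document}
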